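# A short proof of the Pivoteau–Salvy–Soria theorem on Newton iteration and fast enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivoteau, Salvy and Soria proved that Newton's iteration solves every well-founded system of combinatorial species with quadratic convergence. They deduced that constructible classes, labelled or unlabelled, can be counted in quasi-optimal time. We give a short proof of both results, allowing structures of size zero, symmetries and nested recursion. The proof rests on marking one node in a derivation tree, and the enumeration algorithm uses no derivatives. The same marking argument gives the convergence of the numerical iterations.

## 1. Introduction

### Previous work

Joyal [J1] solved systems of species $Y=H(Z,Y)$ with $H(0,0)=0$ and nilpotent Jacobian matrix at the origin. The solution is a species of trees. Décoste, Labelle and Leroux [DLL] lifted Newton's iteration to species for one equation, and Labelle [L] interpreted the inverse Jacobian matrix combinatorially.

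Pivoteau, Salvy and Soria [PSS] extended Newton's iteration to all well-founded systems (Theorem A below). Their main enumeration result (Theorem B) computes $N$ terms of the counting sequence of any constructible class at the cost of $O(1)$ polynomial products of length $N$. This gains a factor $\log N$ over the method of van der Hoeven [H].

Pivoteau and Salvy [PS] later simplified the characterisation of well-foundedness, and refer to [PSS] for the convergence of Newton's iteration. Related theories cover polynomial systems over semirings [EKL], positive real polynomial systems [EY] and differential categories [GL]. I know of no proof of Theorems A and B in full other than that of [PSS].

### What is new

The theorems belong to [PSS]. The contribution here is a proof that dispenses with most of the supporting theory.

| Step | In [PSS] | Here |
|---|---|---|
| Structures of size 0 | Polynomial and partially polynomial species, companion systems (§§3–5, Lemma 6.7) | Marking a node (Lemma 1) |
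| Newton's iteration | Separate proofs of inclusion, disjointness and contact (§6.1) | One description of the next iterate (§4) |
| The algorithm | Derivative species and their Pólya operators (§8.2) | $m+1$ evaluations of the $m$ equations per doubling (Lemma 2) |
| Growth of coefficients | Flat and dominant species, analytic implicit function theorem (§§7.2, 9.1–9.3) | Counting plane trees (Lemma 4) |

Lemma 2 also shows that the equations for ordinary generating series suffice to run Newton's iteration. One need not return to the species to differentiate them.

Several ideas are borrowed.

- Newton iterates are described by Strahler numbers in [EKL], and in [PSS, §6.4] after convergence has been proved. Section 4 uses a one-step form of this description. Its final size estimate is the usual one.
- Replacing derivatives by differences is the idea of Steffensen's method. See [DV] for derivative-free methods over non-archimedean fields.
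- Lemmas 3 and 4 adapt standard facts about grammars: normal forms (compare [FZV]), Bekić's elimination of nested recursion, removal of useless symbols, and the linear size of cycle-free derivations.

No result of [PSS] is used. We rely on Burnside's lemma, the cycle indices of sequences, sets and cycles, and classical fast arithmetic. We do not treat the well-foundedness tests of [PSS], its constant-factor optimisation, or the extensions in its §10.

## 2. Definitions and statements

We use multisort species [BLL]. The *size* of a structure is its number of atoms, and $F(0)$ is the part of $F$ of size 0. We write $F=_kG$ if $F$ and $G$ are isomorphic up to size $k$.

We allow infinitely many structures on a finite set, and call a species *finitary* if this never happens. If $F\cdot G$ is finitary and $G\ne0$, then $F$ is finitary.

An $F(G_1,\dots,G_d)$-structure is an $F$-structure on a finite set of slots, with a $G_a$-structure in each slot of sort $a$, taken up to renaming of the slots. The structures in the slots are its *members*, and they may have size 0. This is the general substitution of [J2], used in [PSS, §5.1].

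**Systems and trees.** Consider a system $Y=H(Z,Y)$, where $Y=(Y_1,\dots,Y_m)$ and $Z$ is a tuple of sorts. Put
$$J(U)=\frac{\partial H}{\partial Y}(Z,U).$$
A $J(U)_{ij}$-structure is an $H_i$-structure with one vacant slot of sort $Y_j$, whose other slots are filled from $Z$ and $U$.

A *tree* of the system is a finite rooted tree whose nodes have types in $\{1,\dots,m\}$. A node of type $i$ carries its own set of atoms, and an $H_i$-structure on these atoms and its children. Here a child of type $j$ has sort $Y_j$. Trees that differ by a renaming of nodes are equal. A *subtree* consists of a node and all its descendants.

Let $S_i$ be the species of trees whose root has type $i$. Then $S=H(Z,S)$. The $h$-th iterate $H^h(Z,0)$ of $Y\mapsto H(Z,Y)$ consists of the trees whose nodes all have depth less than $h$, the root having depth 0.

In [PSS], a system is *well founded* if these iterates are finitary and converge to a limit with no zero coordinate. Since their union is $S$, this says:

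> Every $S_i$ is finitary and nonzero.

**Theorem A** ([PSS, Theorems 5.7 and 6.3]). *Let $Y=H(Z,Y)$ be well founded.*

1. *We have $S(0)=H^m(0,0)$. Up to isomorphism, $S$ is the only finitary solution with this part of size 0.*
2. *Newton's iteration*
$$U_0=0,\qquad U_{n+1}=U_n+\sum_{k\ge0}J(U_n)^k\cdot\bigl(H(Z,U_n)-U_n\bigr)$$
*is well defined: $U_n\subset H(Z,U_n)$, and all species involved are finitary. It converges quadratically: $U_m=_0S$, and $U_n=_kS$ implies $U_{n+1}=_{2k+1}S$.*

**Constructible species.** The basic species are $0$, $1$, the sorts, sum, product, and $B_\Omega$. Here $B$ is $\mathrm{Seq}$, $\mathrm{Set}$ or $\mathrm{Cyc}$, with cardinality restricted to a finite or cofinite set $\Omega\subset\mathbb N$. *Constructible* species are generated from these by two operations:

- substitution, when the result is finitary;
- taking a coordinate $S_i$ of a well-founded system with constructible right-hand sides.

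Let $\mathsf M(N)$ bound the arithmetic cost of multiplying polynomials of length $N$ over the coefficient ring in use. Let $\mathsf M_{\mathbb Z}(b)$ bound the bit cost of multiplying $b$-bit integers. As usual, both functions are superadditive and grow by a bounded factor when the argument doubles, and $N\log N=O(\mathsf M(N))$. Over $\mathbb C$, the FFT gives $\mathsf M(N)=O(N\log N)$.

**Theorem B** ([PSS, Corollaries 8.16, 8.19, 8.22 and Theorem 9.9]). *Fix a one-sort constructible species $F$.*

1. *The first $N$ coefficients of its ordinary or exponential generating series can be computed in $O(\mathsf M(N))$ arithmetic operations.*
2. *Both series have positive radius of convergence.*
3. *The numbers of structures of sizes below $N$ can be computed in $O(\mathsf M(N)\mathsf M_{\mathbb Z}(b))$ bit operations, where $b=N$ in the unlabelled case and $b=N\log N$ in the labelled case. With fast multiplication, the costs are respectively*
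$$O(N^2\log^2N\log\log N)\quad\text{and}\quad O(N^2\log^3N\log\log N).$$

*Part 1 also holds for any finitary $F(G_1,\dots,G_d)$, where $F$ is multisort constructible and the $G_a$ are arbitrary one-sort species given by their series.*

## 3. Marking a node

Put $C=\sum_{k\ge0}J(S)^k$. Let $J_0$ be the matrix that counts the structures of size 0 in $J(S)$.

**Lemma 1.** *For any system, $C_{ij}\cdot S_j$ is the species of trees of type $i$ with one marked node of type $j$. If the system is well founded, then $C$ is finitary, $J_0^m=0$, and a subtree rooted at depth $m$ has strictly smaller size than the whole tree.*

*Proof.* Suppose the marked node has depth $k$. Detach its subtree, which is an $S_j$-structure. Each of its $k$ ancestors, with the slot leading to the mark left vacant, gives a structure of an entry of $J(S)$. Together they form a $(J(S)^k)_{ij}$-structure. This decomposition is reversible, which proves the first claim.

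Now assume well-foundedness. Since $S_i$ is finitary and a tree has finitely many nodes, $C_{ij}\cdot S_j$ is finitary. As $S_j\ne0$, so is $C_{ij}$.

In particular, the sum $\sum_kJ_0^k$ of nonnegative integer matrices is finite. Thus the $m\times m$ matrix $J_0$ is nilpotent, and $J_0^m=0$. Every $J(S)^m$-structure therefore contains an atom, which is the last claim. ∎

We also use a first-order expansion. For $U\subset V$, classify the $H(Z,V)$-structures by their number of members in $V-U$:
$$H(Z,V)=H(Z,U)+J(U)\cdot(V-U)+R. \tag{1}$$
Every $R$-structure has at least two members in $V-U$.

## 4. Proof of Theorem A

**Part 1.** By Lemma 1, a tree of size 0 has no node at depth $m$. Hence $S(0)=H^m(0,0)$.

Let $T\cong H(Z,T)$ be finitary, with $T(0)\cong S(0)$. Applying $H$ repeatedly to $0\subset T$ gives compatible embeddings $H^h(Z,0)\to T$, so we may assume $S\subset T$.

Suppose $S\neq T$, and let $A$ be a smallest set carrying a structure of $T-S$. It is nonempty. Let $d\ne0$ be the vector counting the $(T-S)$-structures on $A$. Count the structures on $A$ in (1), with $U=S$ and $V=T$. By minimality, $R$ contributes nothing and the middle term contributes $J_0d$. Thus $d=J_0d=J_0^md=0$, a contradiction.

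**Part 2.** Call $U\subset S$ *closed* if it contains all subtrees of its trees, or equivalently if $U\subset H(Z,U)$. Given a closed $U$, call a node of a tree *new* if its subtree is not in $U$. The parent of a new node is new. Define
$$U^+=\{\text{trees whose new nodes form a downward path from the root, possibly empty}\}.$$

The trees with no new node form $U$. Those with exactly one form $H(Z,U)-U$. A tree whose path has $k+1$ nodes decomposes uniquely, as in Lemma 1, into a $J(U)^k$-structure and a tree with one new node. Hence
$$U^+=U+\sum_{k\ge0}J(U)^k\cdot\bigl(H(Z,U)-U\bigr).$$

By its definition, $U^+$ is closed and contains $H(Z,U)$. So Newton's iteration is well defined, with $U_{n+1}=U_n^+$. All species involved are finitary, being contained in $S$ or $C$. Moreover $U_m\supset H^m(Z,0)$, so $U_m=_0S$.

Finally, a tree outside $U^+$ has a node with two new children, and so has two disjoint subtrees outside $U$. If $U=_kS$, each has size at least $k+1$. The tree then has size at least $2k+2$, so $U^+=_{2k+1}S$. ∎

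## 5. Proof of Theorem B

We treat both kinds of generating series together. For ordinary series, put $\sigma_kf=f(z^k)$. For exponential series, put $\sigma_1f=f$, and $\sigma_kf=f(0)$ for $k\ge2$.

If $G$ has series $g$ and $F$ has cycle index series $P_F$, then $F(G)$ has series
$$P_F(\sigma_1g,\sigma_2g,\dots), \tag{2}$$
with one sequence of arguments for each sort of $F$. This is Burnside's lemma applied to the renaming of slots. Indeed, a permutation fixes a filling of the slots exactly when the members along each of its cycles are equal. In the labelled case, members in different slots can be equal only if they have size 0.

Thus, when $Z$ is a single sort, the series of $H(Z,U)$ is a function $\Phi(u)$ of the series $u$ of $U$. Let $s$ be the series of $S$.

### 5.1. Doubling the precision without derivatives

**Lemma 2.** *Let the system be well founded, let $n\ge1$, and put $u=s\bmod z^n$. With $e_j$ the $j$-th unit vector, let $D$ be the matrix whose $j$-th column is*
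$$\frac{\Phi(u+z^ne_j)-\Phi(u)}{z^n}\bmod z^n.$$
*Then $\det(I-D)$ has constant term 1, and*
$$s\equiv u+(I-D)^{-1}\bigl(\Phi(u)-u\bigr)\pmod{z^{2n}}.$$

*Proof.* Let $U$ consist of the trees of size less than $n$. Apply (1) with $V=U+Z^ne_j$, and then with $V=S$. In both cases, all $R$-structures have size at least $2n$.

The first application shows that $D$ is the series of $J(U)$ modulo $z^n$. In particular $D(0)=J_0$ is nilpotent, so $\det(I-D(0))=1$. Since $z^n$ divides $s-u$, the second application gives
$$s\equiv\Phi(u)+D\,(s-u)\pmod{z^{2n}}.$$
Solve for $s-u$. ∎

### 5.2. Elementary systems

Call a system *elementary* if each right-hand side is one of
$$0,\quad 1,\quad Z_a,\quad Y_j,\quad Y_j+Y_l,\quad Y_j\cdot Y_l,\quad B_\Omega(Y_j).$$
In a well-founded elementary system,
$$S_j(0)=0\quad\text{whenever $B_\Omega(Y_j)$ occurs with $\Omega$ infinite}, \tag{3}$$
since otherwise there would be infinitely many trees of size 0.

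**Lemma 3.** *Every nonzero constructible species $F$ is the coordinate $S_1$ of a well-founded elementary system. The same holds for a nonzero finitary $F(G_1,\dots,G_d)$ with arbitrary $G_a$, if the $G_a$ are allowed as right-hand sides.*

*Proof.* First ignore well-foundedness, and use induction on the construction of $F$. The basic species are immediate.

For a substitution, take disjoint systems for the outer and inner species. In the outer system, replace each right-hand side $Z_a$ by the first unknown of the $a$-th inner system.

For a recursion $Y=H(Z,Y)$, take disjoint systems for the $H_i$, in which the $Y_j$ count as sorts of atoms. Replace each right-hand side that is such an atom $Y_j$ by the first unknown of the system for $H_j$. Put the unknown for the required coordinate first.

In either case, cut a tree of the new system just below the nodes whose equations were changed. This decomposes it, reversibly, into a structure of the substitution or into a tree of $Y=H(Z,Y)$. The induction is complete. For arbitrary $G_a$, replace each right-hand side $Z_a$ by $G_a$ itself.

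Now call $j$ *useful* if $C_{1j}\cdot S_j\ne0$, that is, if type $j$ occurs in a tree of type 1. This product is finitary because $S_1$ is. So $S_j$ is finitary and nonzero for useful $j$.

Every tree of useful type is a subtree of a tree of type 1, and therefore contains only useful types. Delete the other equations and set their unknowns to 0. This changes no useful $S_j$ and leaves a well-founded elementary system. ∎

**Lemma 4.** *In a well-founded elementary system, a tree of size $n$ has $O(n+1)$ nodes. Consequently, for one sort of atoms, there is a constant $K\ge2$ such that there are at most $K^{n+1}$ unlabelled and $n!\,K^{n+1}$ labelled trees of size $n$.*

*Proof.* Call a node *heavy* if its subtree contains an atom, and *light* otherwise. The atom sets of the subtrees at heavy nodes are pairwise nested or disjoint, so there are at most $2n$ different ones. Heavy nodes with the same set lie on one downward path, and by Lemma 1 there are at most $m$ of them. Thus there are at most $2mn$ heavy nodes. This bound holds in every well-founded system.

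By (3), each node has boundedly many light children. A subtree at a light node has boundedly many nodes, because there are only finitely many trees of size 0. This proves the first claim.

List the children of each node in an order compatible with its product, sequence or cycle, or in any order for a set. An unlabelled tree is then determined by a plane tree whose nodes carry letters from a fixed finite alphabet: the type and, for a sum, the summand chosen. There are at most $4^v$ plane trees with $v$ nodes, which gives $K$. Each unlabelled tree has at most $n!$ labellings. ∎

Lemmas 3 and 4 prove part 2 of Theorem B.

### 5.3. Arithmetic cost

Call a computation at precision $n$ *cheap* if:

- it consists of $O(n\log n)$ scalar operations and of polynomial products of total length $O(n)$;
- it divides only by positive integers that are at most $n$ or belong to a fixed finite set.

A cheap computation costs $O(\mathsf M(n))$. For $f(0)=0$, the classical algorithms for $1/(1-f)$, $\log(1-f)$ and $\exp f$ modulo $z^n$ are cheap [B; GG].

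Take the system of Lemma 3, the zero species being trivial. We check that $\Phi$ is cheap to evaluate on the arguments in Lemma 2. All of these have constant term $s(0)$.

Only the right-hand sides $B_\Omega(Y_j)$ need attention. Let $f$ be the $j$-th coordinate of the argument. If $\Omega$ is finite, (2) is a fixed rational polynomial in finitely many $\sigma_kf$. If $\Omega$ is cofinite, then $f(0)=0$ by (3), and we subtract such a polynomial from
$$\frac1{1-f},\qquad \exp\sum_{k\ge1}\frac{\sigma_kf}{k},\qquad\text{or}\qquad \sum_{k\ge1}\frac{\varphi(k)}k\,\sigma_k\log\frac1{1-f},$$
for sequences, sets and cycles respectively. Modulo $z^n$, the $k$-th term of either sum has at most $n/k$ nonzero coefficients. The sums therefore take $O(n\log n)$ operations, as does sieving for Euler's function $\varphi$. So $\Phi$ is cheap.

We may assume that $N$ is a power of 2. Start from the constant vector $s(0)$ given by Theorem A, and apply Lemma 2 for $n=1,2,4,\dots,N/2$. Each step uses $m+1$ evaluations of $\Phi$ at precision $2n$. By Cramer's rule, it also uses $O(1)$ products and one inversion of a series with constant term 1.

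Summing over the steps, the whole computation is cheap at precision $N$. This proves part 1, including the statement about $F(G_1,\dots,G_d)$.

### 5.4. Bit cost

We run the same computation modulo one integer, so that no estimate of intermediate coefficients is needed.

Take $N$ larger than the fixed divisors, and choose a prime $p$ with $N<p\le2N$. Let $q$ be the least power of $p$ exceeding $K^N$ in the unlabelled case, or $N!\,K^N$ in the labelled case. Then $q$ has $O(b)$ bits.

Every divisor in the algorithm is invertible modulo $q$, so the algorithm runs in $\mathbb Z/q\mathbb Z$. In the labelled case, multiply the $n$-th output coefficient by $n!$. By Lemma 4 the required counts lie in $[0,q)$, so their residues determine them.

A ring operation modulo $q$ costs $O(\mathsf M_{\mathbb Z}(b))$, and an inversion costs $O(\mathsf M_{\mathbb Z}(b)\log b)$ [GG]. Only $1,\dots,N$ need to be inverted, and $\log b=O(\log N)$. The total is $O(\mathsf M(N)\mathsf M_{\mathbb Z}(b))$.

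For the explicit bounds, use Kronecker substitution. A polynomial product of length $\ell$ becomes one product of $O(\ell b)$-bit integers and $O(\ell)$ reductions modulo $q$. The total is then
$$O\bigl(\mathsf M_{\mathbb Z}(Nb)+N\log N\cdot\mathsf M_{\mathbb Z}(b)\bigr).$$
With the Schönhage–Strassen bound $\mathsf M_{\mathbb Z}(x)=O(x\log x\log\log x)$, this is $O(Nb\log^2N\log\log N)$. Part 3 follows. ∎

## 6. A complement: the numerical iteration

The proofs of Theorems A and B are complete. Lemma 1 also gives the numerical results of [PSS, §9.4].

Take a well-founded system with one sort of atoms. Let $\rho$ be the smallest radius of convergence of the $s_i$, and let $|\alpha|<\rho$. Put $(\alpha_k)_{k\ge1}=(\alpha,\alpha^2,\alpha^3,\dots)$ in the unlabelled case, and $(\alpha,0,0,\dots)$ in the labelled case.

For a sequence of vectors $y=(y_k)_{k\ge1}$, put
$$H\langle y\rangle_k=P_H(\alpha_k,\alpha_{2k},\dots;\,y_k,y_{2k},\dots),$$
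and define $J\langle y\rangle_k$ likewise from $\partial H/\partial Y$. The numerical Newton iteration starts from $y=0$ and simultaneously replaces each $y_k$ by
$$y_k+\bigl(I-J\langle y\rangle_k\bigr)^{-1}\bigl(H\langle y\rangle_k-y_k\bigr). \tag{4}$$

**Theorem C.** *Suppose that the series of $J(S)$ converges for $|z|<\rho$. This is automatic if $H$ is constructible, or if no $s_j$ is constant (for example, if $H(0,0)=0$). Then (4) is well defined, and $y_k$ converges to $s(\alpha_k)$ uniformly in $k$.*

*Proof.* Let $c$ be the series of $C$, and fix $0<r<\rho$. We first show that $c(r)$ is finite.

If $H$ is constructible, a tree of size $n$ has $O(n+1)$ nodes. Indeed, it has no more nodes than the corresponding elementary tree in Lemma 3. By Lemma 1,
$$c_{ij}(r)\,s_j(r)\le \mathrm{const}\cdot\bigl(s_i(r)+rs_i'(r)\bigr)<\infty,$$
and $s_j(r)>0$.

For arbitrary $H$, marking only heavy nodes gives
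$$c_{ij}(r)\,\bigl(s_j(r)-s_j(0)\bigr)\le 2m\,r\,s_i'(r).$$
Thus $c_{ij}(r)$ is finite whenever $s_j$ is nonconstant. Since $J(S)\subset C$, both automatic cases are proved.

If $s_i$ is constant, Lemma 1 shows that every $c_{ij}$ is constant. In the remaining case, $s_i$ is nonconstant and $s_j$ is constant. Cut the marked path at its first node whose type has constant series. This bounds $C_{ij}$ by a finite sum of products $C_{ia}\,J(S)_{al}\,C_{lj}$ with $s_a$ nonconstant and $s_l$ constant. All three factors converge at $r$. So $c(r)$ is finite in every case.

The series of $U_n$, $H(Z,U_n)$ and $\sum_kJ(U_n)^k$ are bounded coefficientwise by $s$ or $c$. They therefore converge absolutely for $|z|<\rho$, where the last one evaluates to the inverse of $I-J(U_n)$. Formula (2) has nonnegative coefficients, so it too may be evaluated there.

All $\alpha_k$ lie in this disc. Indeed $|\alpha_k|\le|\alpha|$, except in the unlabelled case with $|\alpha|>1$. In that case the integer series $s$ is a polynomial and $\rho=\infty$.

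Let $u_n$ be the series of $U_n$. Since $(\sigma_lf)(\alpha_k)=f(\alpha_{kl})$, induction shows that the $n$-th iterate of (4) is $(u_n(\alpha_k))_k$. If $s$ is a polynomial, then $u_n=s$ for large $n$. Otherwise Theorem A gives, coordinatewise and for $n\ge m$,
$$|s(\alpha_k)-u_n(\alpha_k)|\le\sum_{t\ge2^{n-m}}|\alpha|^t\,[z^t]s\longrightarrow0.\qquad∎$$

**Comparison with [PSS].** In the unlabelled case, this contains their Theorem 9.15. In the labelled case, their Theorem 9.13 uses the classical Newton iteration for $y=H(\alpha,y)$, where $H(z,y)$ is the exponential series of $H$. Whenever $s=H(z,s)$, positivity in (2) shows that the terms involving $y_2,y_3,\dots$ contribute nothing. The first component of (4) is then that classical iteration.

That theorem assumes only that $H$ is analytic at the origin. With structures of size 0, neither of our two provisos can be dropped:

- For $Y_1=1,\ Y_2=\mathrm{Set}_{\{2\}}(Y_1)$, we have $s_2=1$, but the equation $y=H(z,y)$ gives $1/2$. Iteration (4) gives the correct value.
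- For $Y_1=1,\ Y_2=\sum_nZ^nY_1^{n!}$, we have $s_2=1/(1-z)$, but the Jacobian entry $\sum_n n!\,z^n$ diverges. The second Newton step is undefined for $\alpha\ne0$.
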